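\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A sharp threshold for random jigsaw puzzles]{A sharp threshold for uniqueness of solutions to random jigsaw puzzles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05, 05C60}

\begin{abstract}
The jigs of an $n\times n$ puzzle are drawn at random from $q$ shapes, and the pieces are shuffled. Martinsson showed that the threshold for the puzzle to have essentially one solution lies between $\frac{2}{\sqrt e}n$ and $(2+o(1))n$, and conjectured that it is $\frac2{\sqrt e}n+o(n)$. We prove this, and determine the threshold up to an additive $o(1)$. For edge-matching puzzles it is $\frac{2}{\sqrt e}(n+\ln n)+0.347\ldots$, so that, for almost all $n$, one extra color takes the probability from $o(1)$ to $1-o(1)$. We also prove the conjecture of Balister, Bollob\'as and Narayanan that the threshold is $(1+o(1))n/\sqrt e$ when pieces cannot be rotated.
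\end{abstract}
\maketitle

\section{Introduction}

A \emph{jigsaw puzzle} consists of $n^2$ square pieces, each side of which carries a \emph{jig} from $\{1,\dots,q\}$. An involution $\iota$ of this set says which jigs fit: $j$ fits $\iota(j)$ and nothing else. When $\iota=id$ we think of the jigs as colors and speak of an \emph{edge-matching puzzle}. An \emph{assembly} places the pieces on an $n\times n$ board, with rotations allowed. It is \emph{feasible}, or a \emph{solution}, if all touching sides fit.

The following random model is due to Mossel and Ross \cite{MR}, and to Bordenave, Feige and Mossel \cite{BFM} for general $\iota$. Fix one assembly, called \emph{planted}. A \emph{carving} assigns jigs to all sides, including those on the boundary, so that the planted assembly is feasible. We choose a carving $\omega$ uniformly from the set $\Omega$ of all $q^{2n(n+1)}$ carvings. Two solutions are \emph{similar} if they display the same pattern of jigs up to a rotation of the board. The question is for which $q$ all solutions are similar, so that the pattern can be recovered from the shuffled pieces.

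Mossel and Ross showed that, with high probability, recovery is impossible for $2\le q=o(n^{2/3})$ and possible for $q=\omega(n^2)$. The second bound was lowered to $n^{1+\varepsilon}$ in \cite{BFM} and, independently, by Nenadov, Pfister and Steger \cite{NPS}. Martinsson \cite{M} then proved that, with high probability,
\begin{equation}\label{eq:known}
\begin{array}{l}
\text{there are non-similar solutions if } 2\le q\le \tfrac{2}{\sqrt e}n,\\[2pt]
\text{all solutions are similar if } q\ge(2+\varepsilon)n.
\end{array}
\end{equation}
He conjectured a sharp threshold at $\frac2{\sqrt e}n+o(n)$, and suggested that the transition might take place in a single step of $q$. Independently, Balister, Bollob\'as and Narayanan \cite{BBN} studied edge-matching puzzles whose pieces cannot be rotated. They proved that recovery is impossible for $2\le q\le n/\sqrt e$ and possible for $q\ge Cn$, for a constant $C$, and conjectured that any $C>1/\sqrt e$ will do. The recent account in \cite{GGJ} gives \eqref{eq:known} as the best known result.

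To state our result, let $X,X'$ be independent Poisson variables with mean $\beta=2\sqrt e$. Let $\nu_1$ be the law of $X \bmod 2$, let $\nu_2$ be the law of $X-X'$, and let $h_1,h_2$ be their entropies, in natural logarithms. Let $\sigma$ be the fraction of jigs fixed by $\iota$, and put
\[
q^*=\frac{2}{\sqrt e}\Big(n+\ln\frac{2n}{\sqrt e}\Big)+\frac{\sigma}{e}\big(\ln(2e)-2h_1\big)+\frac{1-\sigma}{2e}\big(\ln(4\pi e^{3/2}n)-2h_2\big).
\]

\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$, and let $q$ and $\iota$ depend arbitrarily on $n$. The following holds as $n\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $2\le q\le q^*-\varepsilon$, then with high probability there are two non-similar solutions.
\item If $q\ge q^*+\varepsilon$, then with high probability all solutions are similar.
\item If $q\ge q^*+\varepsilon$, then the solution is unique up to a rotation of the board with probability $\exp(-n^2/q^2-2n^4/q^4)+o(1)$.
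\end{enumerate}
\end{theorem}

For edge-matching puzzles, $q^*=\frac2{\sqrt e}(n+\ln n)+0.347\ldots$. The theorem leaves at most one value of $q$ undecided for each $n$, and it does so only when $q^*$ is within $o(1)$ of an integer. The increments of $q^*$ tend to an irrational number, so $q^*$ is equidistributed modulo one \cite[Ch.~1, Theorem 3.3]{KN}. Hence the single-step transition suggested in \cite{M} occurs along a set of $n$ of density one. We do not determine what happens when $q=q^*+o(1)$.

Part of the same proof settles the conjecture from \cite{BBN}.

\begin{theorem}\label{thm:norot}
If $q\ge n/\sqrt e+n^{1-1/500}$, then with high probability every solution of a random edge-matching puzzle in which no piece is rotated displays the planted coloring.
\end{theorem}

The form of $q^*$ can be understood as follows. If all sides had independent jigs, the expected number of solutions would be $4^{n^2}(n^2)!\,q^{-2n(n-1)}$. In a carving, however, all but $4n$ of the jigs come in matching pairs. This affects the variance, the parity and the balance of the numbers of jigs of each shape, and it multiplies the count by a likelihood ratio. The product crosses $1$ at $q^*$.

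The proof of (i) refines the counting argument of \cite{M,BBN} by including this ratio. For (ii), arguments that examine one small part of the board at a time are not expected to work below $2n$, as explained in \cite{M}. We therefore count complete assemblies. The difficulty is that the constraints imposed by an assembly can be redundant, and we must control this redundancy up to a factor $e^{o(n)}$. We use the constraint graph of \cite{BFM,M} and the contours of \cite{M}. We also use exposure in a random order, in the spirit of \cite{R}, and a switching argument, in the spirit of \cite{MW}.

Section \ref{sec:lower} proves (i), and Section \ref{sec:dupes} derives (iii) from (ii). Section \ref{sec:prelim} contains two counting results, and Section \ref{sec:upper} proves (ii) and Theorem \ref{thm:norot}. Throughout, $n$ is large and
\[
N=n^2,\qquad m=2n(n-1),\qquad \eta=1/500.
\]
By passing to subsequences, we may treat different ranges of $q$ separately.

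\section{Proof of Theorem \ref{thm:main}, part (i)}\label{sec:lower}

In this section $q=(2/\sqrt e+o(1))n$, so that $4n/q\to\beta$. By \eqref{eq:known}, this is the only range needed for (i).

The \emph{type} of a jig $j$ is the set $\{j,\iota(j)\}$, and $\cJ$ denotes the set of types. Let $d_j$ be the number of sides with jig $j$. For $J\in\cJ$ put
\[
\ell_J=\sum_{j\in J}d_j,\qquad \mu_J=\frac{4N|J|}{q},\qquad \xi_J=\frac{\ell_J-\mu_J}{\sqrt{2\mu_J}}.
\]
Let $\Delta_J=d_j\bmod 2$ if $J=\{j\}$, and $\Delta_J=d_j-d_{j'}$ if $J=\{j,j'\}$ with $j<j'$. Define
\[
\psi_J(\Delta)=\min\big(1/\nu_{|J|}(\Delta),\ \ln^2n\big),\qquad
\gamma_J=\begin{cases}\sqrt2&\text{if }|J|=1,\\ \sqrt{2\pi\beta n}&\text{if }|J|=2.\end{cases}
\]
Note that $1\le\psi_J(\Delta)\le1/\nu_{|J|}(\Delta)=O(|\Delta|!)$. Both halves of the proof lead to the quantity
\[
Z=4^NN!\,q^{-m}\prod_{J\in\cJ}\gamma_Je^{1/2-h_{|J|}}.
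\]
There are $\sigma q$ types of size one and $(1-\sigma)q/2$ of size two. Writing $q=\frac2{\sqrt e}(n+x)$, Stirling's formula gives
\[
\ln Z=-2N\ln(1+x/n)+\sqrt e\,n\big(q^*-\tfrac2{\sqrt e}n\big)+O(|x|\ln n)+o(n),
\]
and hence
\begin{equation}\label{eq:Z}
\ln Z=(\sqrt e+o(1))\,n\,(q^*-q)+o(n).
\end{equation}

\begin{lemma}\label{lem:typical}
For a suitable fixed choice of the $o(n)$ terms, the following hold with high probability.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $|\xi_J|,|\Delta_J|\le\ln n$ for all $J$.
\item $\sum_J\xi_J^2=|\cJ|+o(n)$ and $\sum_J\ln\psi_J(\Delta_J)=\sum_Jh_{|J|}+o(n)$.
\item At most $\ln n$ pieces are rotationally symmetric or have a duplicate.
\item Any two distinct types occur together on at most $\ln^2n$ pieces. Each type occurs on at most $\ln^2n$ pieces that have two sides of equal type.
\end{enumerate}
\end{lemma}

\begin{proof}
A carving consists of $m$ interior and $4n$ boundary choices, all independent. Thus $\ell_J$ is distributed as $2\,\mathrm{Bin}(m,|J|/q)+\mathrm{Bin}(4n,|J|/q)$, with mean $\mu_J$ and variance $(2+o(1))\mu_J$. The variable $\Delta_J$ depends only on the boundary, has bounded moments, and converges in law to $\nu_{|J|}$. Chernoff bounds give (T1), and also $\EE\max_J\xi_J^2=O(\ln^2n)$.

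The two sums in (T2) have the stated means. Changing one choice alters the first by $O(n^{-1/2}(1+\max_J|\xi_J|))$. It alters the second by $O(\ln\ln n)$, and only if the choice is on the boundary. By the Efron--Stein inequality both variances are $O(n\ln^2n)$, which proves (T2).

The expected number of pieces in (T3) is $O(N/q^2+N^2/q^4+N/q^3)=O(1)$. In (T4), each piece has the property in question with probability $O(1/N)$, and pieces on chessboard squares of the same color are independent. A Chernoff bound and a union bound finish the proof.
\end{proof}

We call a carving \emph{typical} if it satisfies (T1)--(T4). As in \cite{M}, the \emph{box} of a carving is its multiset of pieces. A box is an orbit of a group of order $4^NN!$ acting on the $q^{4N}$ assignments of jigs to sides. By (T3), the orbit of a typical carving has size $4^NN!\,e^{-o(n)}$. So typical carvings have at most
\[
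e^{o(n)}\,\frac{q^{4N}\,\PP_0(\mathcal D)}{4^NN!}
\]
different boxes. Here $\mathcal D$ is the set of vectors $d=(d_j)$ satisfying (T1) and (T2), and $\PP_0$ is the law of $d$ when all $4N$ sides get independent uniform jigs.

Let $\mu=4N/q$. The measure $\PP_0$ is that of independent Poisson variables with mean $\mu$, conditioned on an event of probability $\Theta(1/n)$. For $d\in\mathcal D$, Stirling's formula with (T1), followed by (T2), gives
\[
\PP_0(d)\le e^{o(n)}\prod_J(2\pi\mu)^{-|J|/2}e^{-\xi_J^2}
= e^{o(n)}\prod_J(2\pi\mu)^{-|J|/2}e^{h_{|J|}-1/2}\,\frac{e^{-\xi_J^2/2}}{\psi_J(\Delta_J)}.
\]
We sum each factor separately. Given $\Delta_J$, the parity of $\ell_J$ is fixed, so the sum of $e^{-\xi_J^2/2}$ over $\ell_J$ is $(1+o(1))\sqrt{\pi\mu_J}$. The sum of $1/\psi_J(\Delta)$ over $|\Delta|\le\ln n$ is at most $1+o(1)$. Since $(2\pi\mu)^{|J|/2}/\sqrt{\pi\mu_J}\sim\gamma_J$, we obtain
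\[
\PP_0(\mathcal D)\le e^{o(n)}\prod_J\gamma_J^{-1}e^{h_{|J|}-1/2}.
\]
A box whose solutions are all similar comes from at most four carvings. Therefore the probability that $\omega$ is typical and all solutions are similar is at most $e^{o(n)}/Z$. By \eqref{eq:Z}, this tends to $0$ when $q\le q^*-\varepsilon$. \qed

\section{Proof of Theorem \ref{thm:main}, (ii) implies (iii)}\label{sec:dupes}

The solution is unique up to a rotation of the board exactly when all solutions are similar and no piece is symmetric or has a duplicate. So it suffices to prove the following.

\begin{proposition}
For $q\ge n$, the probability that no piece is rotationally symmetric or has a duplicate is $\exp(-N/q^2-2N^2/q^4)+o(1)$.
\end{proposition}

\begin{proof}
Duplicates that are adjacent in the planted assembly occur with probability $O(N/q^3)=o(1)$, so we ignore them. Consider the events that a given piece is symmetric, and that two given non-adjacent pieces are duplicates. Their probabilities are $q^{-2}$ and $(4+o(1))q^{-4}$, and these sum to $N/q^2+2N^2/q^4+o(1)$.

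Call two events neighbors if they involve equal or adjacent pieces. Each event is independent of the collection of its non-neighbors. By the Chen--Stein bound \cite{AGG}, it is enough to check that $\sum\PP(B)\PP(B')$ and $\sum_{B\ne B'}\PP(B\cap B')$, taken over neighbors $B,B'$, tend to $0$. The first sum is $O(1/N)$.

In the second sum, two symmetry events contribute $O(Nq^{-4})$, and one event of each kind contributes $O(N^2q^{-5})$. For two duplicate events there are two possibilities. If some piece of $B'$ is neither equal nor adjacent to a piece of $B$, the contribution is $O(N^3q^{-8})$. Otherwise there are $O(N^2)$ choices, and some piece of $B'$ has two sides independent of the other pieces involved, which gives $O(N^2q^{-6})$. All these terms are $o(1)$.
\end{proof}

\section{Preliminaries for the proof of Theorem \ref{thm:main}, part (ii)}\label{sec:prelim}

Each piece has four \emph{sides}, and each cell of the board has four \emph{slots}. An \emph{old edge} joins two sides that touch in the planted assembly, and a \emph{new edge} joins two slots that touch on the board. There are $m$ edges of each kind, and they make the pieces and the cells into two copies of the $n\times n$ grid graph. An assembly $A$ puts each side into a slot, and we call these $4N$ pairs its \emph{links}.

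Let $\Gamma(A)$ be the graph on the sides and slots formed by the old edges, the new edges and the links. Its components are cycles and exactly $4n$ paths. The paths end at the $4n$ boundary sides and the $4n$ boundary slots. The \emph{length} of a component is its number of links. Cycles have even length, and a path has odd length exactly when one end is a side and the other is a slot.

A cycle of length two is \emph{trivial}, and so are its edges. It records two pieces that touch just as in the planted assembly. Let $c(A)$ be the number of cycles. Let $E(A)$ be the number of non-trivial new edges, which equals the number of non-trivial old edges.

Give each link the jig of its side. Then $A$ is feasible exactly when consecutive links on every component carry fitting jigs. In that case each component has a single type, and its jigs are determined by any one of them. Hence $A$ is feasible for $q^{c(A)+4n}$ carvings, that is,
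\begin{equation}\label{eq:feas}
\PP(A\text{ is feasible})=q^{c(A)-m}.
\end{equation}
We will often use the bound
\begin{equation}\label{eq:binom}
\sum_{i\le k}\binom Mi\le e^{xM}x^{-k}\qquad(0<x\le1).
\end{equation}

Our first tool bounds the number of ways to rearrange rigid blocks while creating many cycles. Let $G$ be a subgraph of the grid of pieces and $G'$ a subgraph of the grid of cells. Let $F$ and $F'$ be sets of edges of $G$ and $G'$. The components of $G-F$ and of $G'-F'$ are called \emph{blocks}. A \emph{rearrangement} moves the blocks of $G$ bijectively onto those of $G'$, each by a translation and a rotation. Its \emph{cycles} are the cycles formed by its links together with $F\cup F'$.

Choose a row and a column of $\mathbb Z^2$, and call their union the \emph{cross} of $G$. A block that avoids the cross lies in one of four quadrants. Order the north-east quadrant row by row, from bottom to top and from left to right. The \emph{key sides} of a block in this quadrant are the south and west sides of its first vertex. For the other quadrants, rotate this definition. List the blocks that meet the cross first, and then the others, by quadrant and by first vertex. Then every key side lies either on no edge of $G$, or on an edge of $F$ that leads to an earlier block.

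Let $D$ be the number of key sides on no edge of $G$, plus twice the number of blocks that meet the cross. Choose a cross for $G'$ and define $D'$ in the same way.

\begin{lemma}\label{lem:rearr}
Suppose that $G$ and $G'$ have $B$ blocks each, and let $R\ge\sqrt B$ be an integer. The number of rearrangements with $c$ cycles is at most
\[
2\cdot40^B\,R^{\max(|F|+D,\,|F'|+D')-c}.
\]
\end{lemma}

\begin{proof}
A \emph{labeling} $\chi$ of $G$ gives each edge of $F$ a label in $\{1,\dots,R\}$, shared by its two sides, and gives the label $1$ to all sides on no edge of $G$. Define labelings $\chi'$ of $G'$ likewise. A rearrangement with $c$ cycles carries $\chi$ to $\chi'$ for exactly $R^c$ pairs $(\chi,\chi')$, since each cycle gets a free label and each path gets the label $1$. We count these triples.

The \emph{key} of a block is the ordered pair of labels on its key sides, or $(1,1)$ if it meets the cross. Let $f(\chi)=\prod_\kappa n_\kappa!$, where $n_\kappa$ is the number of blocks with key $\kappa$. No edge of $F$ is used twice in the keys, and exactly $D$ key entries are constant. If we let these entries vary too, the keys become independent and uniform. Thus
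\[
\sum_\chi f(\chi)\le R^{|F|+D}\cdot R^{-2B}B!\binom{R^2+B-1}{B}=R^{|F|+D}\prod_{i<B}\Big(1+\frac i{R^2}\Big)\le2^BR^{|F|+D}.
\]

Fix $\chi$. For each block of $G$, specify its rotation, and whether its image meets the cross of $G'$ or else which quadrant contains it. There are at most $20^B$ choices. They determine the key of the image of each block, and so they determine $f(\chi')$.

Now specify, for each key, the order in which the blocks whose images have that key appear in the list for $G'$. There are $f(\chi')$ choices. They determine the rearrangement: going through the list for $G'$, the key of the next block can be read off from the blocks already placed.

Hence at most $40^BR^{|F|+D}$ triples have $f(\chi')\le f(\chi)$. By symmetry, at most $40^BR^{|F'|+D'}$ triples have $f(\chi)\le f(\chi')$.
\end{proof}

Our second tool concerns short components. Put
\[
\delta=n^{-\eta/20},\qquad L=\lceil\delta^{-10}\rceil,\qquad H=\sum_{k\le L}\frac1k,\qquad v_0=N^{1-\eta/2}.
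\]
A component is \emph{short} if its length is at most $2L$, and \emph{long} otherwise. A \emph{family} $\cS$ is a set of components of some $\Gamma(A)$. We write $c(\cS)$ and $u(\cS)$ for its numbers of cycles and paths, and $v(\cS)$ for the number of pieces that its links use. The fraction of assemblies that contain $\cS$ is
\[
p(\cS)=4^{-v(\cS)}(N-v(\cS))!/N!.
\]
A link is \emph{private} in a family if no other link of the family uses the same piece, or equivalently the same cell.

\begin{proposition}\label{prop:short}
Let $q=(2/\sqrt e+o(1))n$, $Q=q^{1+20\delta}$ and $\lambda=\ln^4n$. Then
\[
\sum_{\cS}p(\cS)\,Q^{c(\cS)}\lambda^{u(\cS)}\le e^{qH/2+o(n)},
\]
where the sum is over families of short components with $v(\cS)\le v_0$.
\end{proposition}

\begin{proof}
Let $z=1/(4(N-v_0))$, and call $z^{v(\cS)}Q^{c(\cS)}\lambda^{u(\cS)}$ the \emph{weight} of $\cS$. It bounds the summand. Note that $Q=q(1+O(\delta\ln n))$ and $zQ^2=e^{-1}+o(1)$. Call a family with no private link a \emph{core}.

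\smallskip\noindent\emph{Adding a component with a private link.}
Such a component can be generated by walking towards its private link from both directions. Crossing an old or a new edge involves no choice. A link at a piece or cell already in use is forced. Any other link can be chosen in at most $4N$ ways and multiplies the weight by $z$. Together these links contribute at most $(4Nz)^{2L}=1+O(n^{-\eta/2})$. The private link is forced once we have reached it from both directions, but it still multiplies the weight by $z$. This has two consequences.

First, fix a family and a side. Consider the short components through this side that have a private link when added to the family. The factors by which they multiply the weight sum to at most
\[
O(L^2Qz)+O(L^3\lambda nz)\le\zeta:=n^{-1/2}.
\]
The second term accounts for paths, where we must also choose the end beyond the private link.

Second, the total weight of all single short components with a private link is at most $qH/2+o(n)$. Indeed, a cycle of length $2k$ all of whose links are private is generated from each of its $2k$ sides. Such cycles therefore contribute at most $(1+O(n^{-\eta/2}))Q/(2k)$. For any other cycle, walk from a private link. The link just before the first repeated piece has only $O(L)$ choices, so these cycles contribute $O(L^3Q/N)$. Paths contribute $O(n^2L^2\lambda z)=o(n)$.

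\smallskip\noindent\emph{Reduction to cores.}
From a given family, repeatedly delete a component that has a private link, until a core remains. Then reinsert the deleted components in reverse order. The components of the core have level $0$. A reinserted component has level $0$ if it shares no piece with those already present. Otherwise its level is one more than the largest level among those with which it shares a piece.

Components of a given level $i\ge1$ use disjoint sets of pieces. Each of them shares a piece with level $i-1$, and has a private link when added to the lower levels. We claim that, if a level uses $v$ pieces, then summing over all higher levels multiplies the weight by at most $e^{8\zeta v}$. Indeed, each component of the next level passes through one of $4v$ sides and uses at most $2L$ pieces. By induction on the number of further levels, the factor is at most $\exp(4v\zeta e^{16\zeta L})\le e^{8\zeta v}$.

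The reinserted components of level $0$ share no pieces with each other or with the core. With the extra factor just found, they contribute at most
\[
\exp\big(e^{16\zeta L}(qH/2+o(n))\big)=e^{qH/2+o(n)}.
\]
It remains to show that the cores have total weight $e^{o(n)}$, even with an extra factor $e^{8\zeta}$ for each piece.

\smallskip\noindent\emph{Counting cores.}
A \emph{square} in a core consists of four trivial cycles that join four pieces in a $2\times2$ pattern, where these pieces have no other links in the core. There are at most $4N^2$ possible squares, each of weight $z^4Q^4=O(N^{-2})$. Squares therefore contribute a factor $O(1)$, and we may restrict to non-empty cores without squares.

Consider such a core with $v$ pieces and $c$ cycles, and put $T=2v-c$. Let $G$ consist of its pieces and old edges, and $G'$ of its cells and new edges. Let $F$ and $F'$ be the sets of non-trivial edges. Let $P$ be the number of sides of pieces of $G$ that lie on no edge of $G$, and define $P'$ likewise. If there are $c_2$ non-trivial cycles, then $c_2\le|F|/2$, and counting sides gives
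\[
T=P/2+|F|-c_2\ge(P+|F|)/2.
\]
The same holds for $P'$ and $F'$. In particular, the core has at most $(P+P')/2\le2T$ paths. Every block has at least four sides on no edge of $G-F$, so there are at most $(P+2|F|)/4\le T$ blocks.

A component of $G$ that contains no boundary piece has minimum degree at least two, so it spans at least two rows and two columns. It thus contributes at least $8$ to $P$, with equality only if it is a $4$-cycle. As there are no squares, it contributes at least $9$ to $P+|F|$. So there are at most $2T/9$ such components, and at most $T$ others.

We can describe $(G,F)$ by choosing one vertex in each component, on the boundary if possible, and exploring from these vertices. During the exploration we record which of the $4v$ sides lie on $F$ or on no edge; there are at most $4T$ such sides. Apply \eqref{eq:binom} with $x=v/(N\ln n)$ to the starting vertices off the boundary, and with $x=1/\ln n$ to the other choices. This shows that the number of pairs $(G,F)$ is at most
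\[
e^{(5v+4n)/\ln n}\,(\ln n)^{O(T)}\,(N/v)^{2T/9}.
\]
The same bound holds for $(G',F')$.

Now apply Lemma \ref{lem:rearr} with $R=\lceil\sqrt v\,\rceil$ and both crosses to the south-west of the whole grid. Exactly $P/2$ south or west sides lie on no edge of $G$, so $D\le P/2$, and similarly $D'\le P'/2$. Hence there are at most $2^{O(T)}v^{T/2}$ rearrangements with $c_2$ cycles. The rearrangement determines the core, apart from at most $2^P$ choices for its paths of length one.

Each of these cores has weight at most $z^vQ^{2v-T}\lambda^{2T}$, and $Q\ge n$. So the total for given $v$ and $T$, including the extra factor, is at most
\[
e^{8n/\ln n}\,e^{-(1-o(1))v}\,\big((\ln n)^{O(1)}(v/N)^{1/2-4/9}\big)^T.
\]
Since $v/N\le n^{-\eta}$, the sum over $v$ and $T$ is $e^{o(n)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, part (ii)}\label{sec:upper}

By \eqref{eq:known} we may assume that $q^*+\varepsilon\le q\le3n$. We divide the assemblies into three cases. With high probability, every solution in the first case is similar to the planted one, and there are no solutions in the other two.

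\bigskip\noindent\textbf{Case 1:} $E(A)\le N^{1-\eta}$.

\medskip
Here we use only that $q=\Theta(n)$. Let $F$ and $F'$ be the sets of non-trivial old and new edges, and write $E=E(A)$. Draw each edge of $F'$ as the unit segment separating its two cells. Following \cite{M}, call the connected components of this drawing \emph{contours}. Call $A$ \emph{reduced} if no contour consists of the four segments around one cell.

Suppose that a solution has such a contour. The eight cells around it hold a ring of pieces from the planted assembly. The piece inside the ring has the same jigs as the piece originally there. Exchanging these two pieces, or turning the piece if they are the same, preserves the displayed pattern and decreases $E$. Also, $E=0$ only for rotations of the planted assembly. So it suffices to show that, with high probability, no reduced assembly with $1\le E\le N^{1-\eta}$ is feasible.

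We first count the sets $F'$. No lattice point inside the board lies on exactly one segment. So a contour that avoids the boundary of the board has at least five segments. A contour that reaches the boundary has at least three, unless it cuts off a corner cell. If there are $k$ contours of the first kind and $k'$ of the second, not counting those at corners, then $5k+3k'\le E$. Choose a starting point on each contour and explore from there. By \eqref{eq:binom}, with $x=E/N$ and $x=\sqrt{E/N}$, the number of sets $F'$ is at most
\[
2^{O(E)}\sum_{k,k'}\binom Nk\binom{4n}{k'}\le2^{O(E)}\sum_{k,k'}(N/E)^{k+k'/2}\le2^{O(E)}(N/E)^{E/5}.
\]

Next we count the sets $F$ for a given $F'$. Take $G$ and $G'$ to be the full grids, so that there are $B\le E+1$ blocks. The set $F$ is determined by a tiling of the grid of pieces by rotated copies of the blocks of $G'$. Call a block large if it has more than $\ln\ln n$ cells. A set of $s\le N/2$ cells has $\Omega(\sqrt s)$ edges to its complement, so there are $B_1\le1+O(E/\sqrt{\ln\ln n})$ large blocks.

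Describe the tiling by repeatedly naming the shape that covers the first uncovered position. For a block that is not large there are $2^{O(\ln\ln n)}$ possible shapes. For the large blocks it is enough to give their order, their rotations, and the steps at which they are used. Hence there are at most $(\ln n)^{O(E)}B_1!=n^{o(E)}$ sets $F$, uniformly in $E$.

Finally, fix $F$ and $F'$. In each grid, choose a cross whose row and column each contain at most $E/n$ non-trivial edges. Every key side lies on an edge, and at most $1+2E/n$ blocks meet the cross, so $D,D'\le2+4E/n$. With $R=\lceil\sqrt{E+1}\,\rceil$ we have $R^D,R^{D'}=2^{O(E)}$. By Lemma \ref{lem:rearr}, at most $2^{O(E)}R^{E-c_2}$ assemblies have $c_2$ non-trivial cycles. By \eqref{eq:feas}, each is feasible with probability $q^{c_2-E}$. As $c_2\le E/2$, the expected number of feasible ones is at most $2^{O(E)}(E/N)^{E/4}$.

Altogether, the expected number of reduced solutions with $1\le E\le N^{1-\eta}$ is at most
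\[
\sum_{1\le E\le N^{1-\eta}}n^{o(E)}(E/N)^{E/20}\le\sum_{E\ge1}\big(n^{o(1)}N^{-\eta/20}\big)^E=o(1).
\]

\bigskip\noindent\textbf{Case 2:} $E(A)>N^{1-\eta}$ and $c(A)>N^{1-\eta}$.

\medskip
Here we use only that $\frac2{\sqrt e}n\le q=O(n)$. Let $K=\lceil n^{1/6}\rceil$, and cut the grid of pieces along every $K$th line into $O(N/K^2)$ \emph{windows}. An old edge belongs to a window if both of its pieces do. Call a piece \emph{bad} if at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item One of its sides is not on an edge of its window.
\item One of its edges has the same type as another edge of its window.
\item The types of three of its edges all occur in a single other window.
\end{enumerate}
The expected number of bad pieces is
\[
O\big(N/K+NK^2/q+N\cdot(N/K^2)(K^2/q)^3\big)=O(Nn^{-1/6}).
\]
So we may assume that there are at most $b=Nn^{-1/7}$ of them.

Let $A$ be a solution. Call a cycle \emph{clean} if it uses no bad piece. All but at most $4b$ cycles are clean, and the old edges of a clean cycle belong to distinct windows. Given an ordering of the windows, let $F$ now consist of the last old edge of each clean cycle. Call a piece \emph{mixed} if one, two or three of its sides lie on $F$. Let $P$ be the number of sides of mixed pieces that do not lie on $F$.

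\begin{lemma}\label{lem:order}
For some ordering of the windows, at most $6P$ edges of $F$ are non-trivial.
\end{lemma}

\begin{proof}
Order the windows at random. Consider a piece on a non-trivial clean cycle, and let $s\ge2$ be the least number of old edges on such a cycle through it. We claim that the piece is mixed with probability at least $1/(3s)$.

One of its edges is in $F$ with probability exactly $1/s$. The claim follows at once if another of its edges is on a trivial clean cycle or on no clean cycle, since that edge is then always or never in $F$. Otherwise the piece lies on four clean cycles, each visiting at least $s-1$ other windows. As (c) fails, they visit at least $2(s-1)$ other windows in total. So all four edges are in $F$ with probability at most $1/(2s-1)$. The claim follows, since $1/s-1/(2s-1)\ge1/(3s)$.

Let each non-trivial clean cycle with $s$ old edges give $1/s$ to each of its $2s$ pieces. By the claim, a piece receives at most $12$ times its probability of being mixed. Hence the number of non-trivial clean cycles is at most $6\,\EE P$.
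\end{proof}

Thus $A$ admits an ordering of the windows and a set $F$ of old edges with three properties, none of which refers to the carving:
\begin{itemize}
\item each edge of $F$ belongs to a window, and lies on a cycle of $\Gamma(A)$ whose other old edges belong to earlier windows;
\item $c(A)\le|F|+4b$;
\item at most $6P$ edges of $F$ are non-trivial.
\end{itemize}
We bound the expected number of solutions in Case 2 that have these properties.

Call a piece \emph{isolated} if none of its sides lies on $F$, and let $\kappa$ be the number of isolated pieces. Then $|F|=2N-2\kappa-P/2$. It follows that $E(A)\le2\kappa+7P$ and $c(A)\le2(N-\kappa)+4b$. In Case 2 we therefore have
\begin{equation}\label{eq:mid}
P\ge N^{1-2\eta}\qquad\text{or}\qquad\min(\kappa,N-\kappa)\ge N^{1-2\eta}.
\end{equation}

Fix $P$ and $\kappa$. There are $e^{O(N\ln n/K^2)}$ orderings. The set $F$ is determined by the $P$ sides in the definition of $P$: these determine $F$ at the mixed pieces, and at any other piece one edge determines all four. Let $X$ be the set of cells that hold isolated pieces. A side facing $X$ from outside is either one of those $P$ sides or lies on a non-trivial edge of $F$. So $X$ has at most $13P$ edges to its complement, and these edges determine $X$ up to complementation. By \eqref{eq:binom} with $x=n^{-1/100}$, the ordering, $F$ and $X$ can together be chosen in at most $e^{O(Nn^{-1/100})}n^{0.14P}$ ways.

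The isolated pieces can be placed in $X$ in $4^\kappa\kappa!$ ways. Every other component of the graph that $F$ forms on the pieces has at least six sides not on $F$. So there are at most $P/6$ such components. We place one piece from each, in at most $(4N)^{P/6}$ ways.

These choices determine $A$, window by window. To see this, suppose that the earlier windows have been placed, together with one piece on an edge $e\in F$ of the current window. Follow the cycle of $e$ from that piece, moving away from $e$. The first slot we reach whose cell does not hold a piece from an earlier window must receive the other side of $e$. This places the other piece of $e$.

By \eqref{eq:feas}, each such $A$ is feasible with probability at most $q^{-2\kappa-P/2+4b+2n}$. Since $q^2\ge4N/e$,
\begin{equation}\label{eq:kappa}
4^\kappa\kappa!\,q^{-2\kappa}\le O(n)(\kappa/N)^\kappa\le O(n)\,e^{-\kappa(N-\kappa)/N}.
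\end{equation}
Also $n^{0.14}(4N)^{1/6}q^{-1/2}\le e^{-1}$. So the expected number of solutions with given $P$ and $\kappa$ is at most
\[
\exp\big(O(Nn^{-1/100})-P-\kappa(N-\kappa)/N\big).
\]
As $N^{1-2\eta}=Nn^{-1/125}$, the sum over all $P,\kappa$ satisfying \eqref{eq:mid} tends to $0$.

\bigskip\noindent\textbf{Case 3:} $c(A)\le N^{1-\eta}$.

\medskip
If $q\ge\frac2{\sqrt e}n+n^{1-\eta}$, then by \eqref{eq:feas} the expected number of such solutions is at most
\begin{equation}\label{eq:crude}
4^NN!\,q^{N^{1-\eta}-m}=\exp\big(-\Omega(Nn^{-\eta})+O(Nn^{-2\eta}\ln n)\big)=o(1).
\end{equation}
So let $q=(2/\sqrt e+o(1))n$. By Lemma \ref{lem:typical} and \eqref{eq:Z}, the next proposition completes the proof.

\begin{proposition}\label{prop:far}
The number of pairs $(\omega,A)$ with $\omega$ typical, $A$ feasible and $c(A)\le N^{1-\eta}$ is at most $|\Omega|\,Z\,e^{o(n)}$.
\end{proposition}

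The plan is to discard a few types, so that the remaining long components contain many private links. We can then cut and rejoin the components at these links without changing $p$, and this reveals how their lengths are distributed. All estimates below are uniform in the objects that we fix along the way.

\medskip\noindent\emph{Discarding types.}
Let $w=\lceil\delta^{-9}\rceil$. Given a pair $(\omega,A)$ as in the proposition and a set $\cU\subseteq\cJ$, discard the components whose type is in $\cU$. Let $\cK$ be the family of remaining components, together with their jigs. A \emph{run} is a sequence of links obtained by taking every second link along a stretch of a component. We claim that $\cU$ can be chosen so that the following hold.
\begin{enumerate}[label=(D\arabic*)]
\item $|\cU|\le10\delta q$, and we discard at most $40\delta n$ paths, $10\delta c(A)$ cycles and $40\delta N$ links.
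\item In any run of $i\le w$ links on a long component of $\cK$, the number of links that are private in $\cK$ is within $\delta^4w$ of $\delta^3i$.
\end{enumerate}

Put each type in $\cU$ independently with probability $\delta$. By Markov's inequality, (D1) holds with probability at least $0.6$. Now fix a run, and condition on its type being kept. A link on a piece with four distinct types is private with probability $\delta^3$. By (T4), the expected number of private links in the run is therefore $\delta^3i+O(\ln^2n)$. Also by (T4), each other type affects this number by at most $4\ln^2n$, and these effects sum to at most $3w$. By McDiarmid's inequality, (D2) fails for this run with probability $\exp(-\Omega(\delta^8w/\ln^2n))$. A union bound over the $O(Nw)$ runs proves the claim.

Call $\cK$ \emph{admissible} for $\cU$ if it arises in this way with (D1) and (D2). There are $e^{o(n)}$ choices of $\cU$. By (D1), a given $\cU$ and $\cK$ arise from at most
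\[
4^NN!\,p(\cK)\,q^{40\delta n+20\delta c(\cK)}
\]
pairs $(\omega,A)$. Define
\[
g_J(\ell)=\exp\big(-\min(\xi^2/2,\ |\xi|\ln n)\big),\qquad\text{where }\xi=(\ell-\mu_J)/\sqrt{2\mu_J}.
\]
Then $\ln g_J$ is $O(n^{-1/2}\ln n)$-Lipschitz. For $J\notin\cU$, the numbers $\ell_J$ and $\Delta_J$ are determined by $\cK$. By (T2) and (D1),
\[
W(\cK):=\prod_{J\notin\cU}g_J(\ell_J)\psi_J(\Delta_J)\ge e^{-o(n)}\prod_{J\in\cJ}e^{h_{|J|}-1/2}.
\]
Since $|\Omega|=q^{m+4n}$, it now suffices to prove that, for each $\cU$,
\begin{equation}\label{eq:goal}
\sum_{\cK\text{ admissible}}p(\cK)\,q^{20\delta c(\cK)}\,W(\cK)\le e^{o(n)}q^{4n}\prod_{J\in\cJ}\gamma_J.
\end{equation}

\medskip\noindent\emph{The long components.}
Fix $\cU$. Fix also the family $\cS$ of short components of $\cK$, with their jigs, and the number $a$ of long paths of $\cK$. Write $u=u(\cS)$, and let $\ell_J^0$ be the number of links of type $J$ in $\cS$. We have
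\begin{equation}\label{eq:sizes}
\sum_J\ell_J^0\le2L(N^{1-\eta}+4n)\le v_0,\qquad u\le4n-a\le u+40\delta n.
\end{equation}

We compare the long components with a model that has no geometry. An \emph{abstract path} consists of an integer $k\ge0$, a jig $j$ whose type is not in $\cU$, and a parity, even or odd. An \emph{abstract cycle} consists of an integer $k>L$ and such a jig $j$. For a list of these objects, let $\ell_J'$ be the sum of $2k$ over those whose jig has type $J$. Let $\Delta_J'$ be defined like $\Delta_J$, counting one jig $j$ for each odd path. Put
\[
\Xi_a=\sum_{t\ge0}\frac1{t!}\sum\ \prod_{\text{cycles}}\frac{\theta}{2k}\ \prod_{J\notin\cU}g_J(\ell_J^0+\ell_J')\,\psi_J(\Delta_J'),
\]
where the inner sum is over ordered lists of $a$ abstract paths and $t$ abstract cycles. Here $\theta=q^{20\delta}(1+C\delta)$ for a sufficiently large constant $C$, so that $\theta=1+O(\delta\ln n)$.

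\begin{lemma}\label{lem:switch}
The admissible $\cK$ with the given $\cS$ and $a$ satisfy
\[
\sum_\cK p(\cK)\,q^{20\delta(c(\cK)-c(\cS))}\,W(\cK)\le e^{o(n)}\,p(\cS)\,(2\ln^3n)^u\,\frac{a!}{(4N)^a}\,\Xi_a.
\]
\end{lemma}

\begin{proof}
On an oriented component, call a link \emph{forward} if it is traversed from its side to its slot, and \emph{backward} otherwise. The two kinds alternate. A \emph{marking} of $\cK$ orders and orients the long paths, orders the long cycles, and distinguishes a private link on each long cycle. We orient each cycle so that its distinguished link is forward.

Given a marking, delete all forward private links from the long components. Each path falls into a \emph{head}, a \emph{tail} and some \emph{strands} between them. Each cycle falls into strands. Every strand begins at a slot and ends at a side. List the strands in order, first those of the paths and then those of the cycles, starting each cycle at its distinguished link. The \emph{frame} $\Phi$ consists of this list, the ordered list of heads, and the unordered set of tails. It ignores the jigs.

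By (D2), every long path has at least one strand, and heads and tails have $O(w)$ links. By (D1) and \eqref{eq:sizes}, the long components have $(4-O(\delta))N$ links. So by (D2) the number of strands is $M=(2+O(\delta))\delta^3N$.

Conversely, take such a frame, match the heads with the tails, and cut the list of strands into $a+t$ non-empty groups. Join the $i$th group between the $i$th head and its tail, for $i\le a$, and close the last $t$ groups into cycles. Each link that we add joins a piece and a cell that have no other link, so it is consistent with all other links. The result, together with $\cS$, is therefore a family that uses the same pieces as $\cK$. In particular, all these families have the same value of $p$, which we denote by $p(\Phi)$. The added links are exactly the forward private links of the rejoined components. Hence the resulting marked family determines the frame, the matching and the cuts.

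\smallskip
We first use this with $t=1$. Each frame gives $a!\binom{M-1}a$ marked families. In any one assembly there are at most $2^aa!\binom{4n}a\cdot4N$ ways to choose $a$ ordered and oriented paths and one link. Summing over the assemblies that contain $\cS$, we get
\[
\sum_\Phi p(\Phi)\,a!\binom{M-1}{a}\le p(\cS)\,2^aa!\binom{4n}a\,4N.
\]
Since $\binom{M-1}a\ge e^{-o(n)}(2\delta^3N)^a/a!$, it follows that
\begin{equation}\label{eq:frames}
\sum_\Phi p(\Phi)\le e^{o(n)}\,p(\cS)\binom{4n}a\frac{a!}{(\delta^3N)^a}.
\end{equation}

\smallskip
Next, let $a_1$ be the number of tails that end at a side. Call a marking, and its frame, \emph{balanced} if $|2a_1-a|\le4n-a+4\sqrt n$. Among the $2a$ ends of the long paths, between $2a-4n$ and $4n$ are sides. So by Chebyshev's inequality at least half of the orientations are balanced. If the long cycles of $\cK$ have lengths $l_1,\dots,l_t$, then by (D2) the number of balanced markings of $\cK$ is at least
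\begin{equation}\label{eq:marks}
2^{a-1}\,a!\,t!\,\prod_{i=1}^t\big((1-2\delta)\delta^3l_i\big).
\end{equation}
We may thus sum over balanced marked families instead, dividing each term by \eqref{eq:marks}.

Fix a balanced frame. A marked admissible family with this frame is given by $t$, the matching, the cuts, and the first jig of each long component. The parity of a path depends only on whether its ends are sides or slots. So the number of matchings that give prescribed parities to all $a$ paths is either $0$ or
\begin{equation}\label{eq:match}
a!\Big/\binom a{a_1}\le a!\,(a+1)\,2^{-a+|2a_1-a|}\le e^{o(n)}\,a!\,2^{-a}\,2^{4n-a}.
\end{equation}

It remains to sum over the cuts. Let the \emph{size} of a strand or group be its number of backward links. Record a cut by the total size of the strands before it, and let $\mathcal X$ be the set of possible values. The elements of $\mathcal X$ correspond to forward private links, and in an admissible family each group has size at least $L-O(w)>w$. An interval of $w$ integers therefore meets at most two groups. By (D2), it contains at most $(1+2\delta)\delta^3w$ elements of $\mathcal X$.

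Let the cuts be $x_1<\dots<x_{a+t-1}$. Put $x_0=y_0=0$, and let $x_{a+t}=y_{a+t}$ be the total size. For $0<i<a+t$, let $y_i$ range over $\{x_i,\dots,x_i+w-1\}$, and put $k_i=y_i-y_{i-1}+w$ for $1\le i\le a+t$. Each choice of cuts gives $w^{a+t-1}$ vectors $(k_i)$. Each vector comes from at most $((1+2\delta)\delta^3w)^{a+t-1}$ choices of cuts. So we may replace the sum over cuts by a sum over integer vectors $(k_i)$, at the cost of a factor $((1+2\delta)\delta^3)^{a+t-1}$.

The length of the $i$th component is $2k_i+O(w)$, and for a cycle we have $k_i>L$. Replacing this length by $2k_i$ changes the relevant factor $g_J$ by a factor $1+O(\delta)$. For a cycle, it also changes the reciprocal of the length by a factor $1+O(\delta)$. These errors are absorbed by $\theta$ for cycles, and by $e^{o(n)}$ for paths.

Cycles and even paths contribute nothing to $\Delta_J$, while an odd path contributes as its first jig does. Hence $\Delta_J=\Delta_J'$ unless some short path has type $J$. Since $1\le\psi_J\le\ln^2n$, replacing every $\Delta_J$ by $\Delta_J'$ costs at most a factor $(\ln^2n)^u$.

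Combining these estimates with \eqref{eq:marks} and \eqref{eq:match}, the frame $\Phi$ contributes at most
\[
e^{o(n)}\,p(\Phi)\,2^{4n-a}\,(\ln^2n)^u\,(\delta^3/4)^a\,\Xi_a.
\]
Now sum over $\Phi$ using \eqref{eq:frames}. By \eqref{eq:binom} and \eqref{eq:sizes}, $\binom{4n}a2^{4n-a}\le e^{o(n)}(2\ln n)^u$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:eval}
We have
\[
\frac{a!}{(4N)^a}\,\Xi_a\le\Big(\frac q{e^2}\Big)^a\,e^{8n-qH/2+o(n)}\prod_{J\in\cJ}\gamma_J.
\]
\end{lemma}

\begin{proof}
The exponential generating function of the numbers $\Xi_a$ factors over the types. Evaluating it at $4/q$, we have
\[
\sum_{a\ge0}\frac{(4/q)^a}{a!}\,\Xi_a=\prod_{J\notin\cU}Y_J,
\]
where, with $\alpha=\theta|J|/2$,
\[
Y_J=\sum_{b\ge0}\frac{(8|J|/q)^b}{b!}\,\EE\psi_J(S_b)\sum_{k\ge0}g_J(\ell_J^0+2k)\,[x^k]\,(1-x)^{-b}\exp\Big(\alpha\sum_{i>L}\frac{x^i}{i}\Big).
\]
Here $b$ counts the paths of type $J$, each of which has $2|J|$ choices of jig and parity. The variable $S_b$ is the value of $\Delta_J'$ when these choices are uniform. It is a sum of $b$ independent steps. The steps are uniform modulo $2$ if $|J|=1$, and equal $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$ if $|J|=2$. As $a!\le O(n)(4n/e)^a$, we get
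\begin{equation}\label{eq:egf}
\frac{a!}{(4N)^a}\,\Xi_a\le\frac{a!^2\,q^a}{(4n)^{2a}}\prod_{J\notin\cU}Y_J\le O(N)\Big(\frac q{e^2}\Big)^a\prod_{J\notin\cU}Y_J.
\end{equation}

To estimate $Y_J$, we restore the missing terms $i\le L$ in the exponential. The series $\exp(\alpha\sum_{i\le L}x^i/i)$ is $e^{\alpha H}$ times the generating function of a random variable with mean $\alpha L$. By the Lipschitz bound and Jensen's inequality, shifting $k$ by this variable multiplies $g_J$ by at least $1-o(1)$ on average. Therefore
\begin{equation}\label{eq:Y}
e^{\alpha H}Y_J\le(1+o(1))\sum_{b,k\ge0}\frac{(8|J|/q)^b}{b!}\,\EE\Big[\frac1{\nu_{|J|}(S_b)}\Big]\,g_J(\ell_J^0+2k)\,\frac{\Gamma(k+b+\alpha)}{k!\,\Gamma(b+\alpha)}.
\end{equation}

The expectation here is $O(b!)$. The last fraction is $O\big(2^b(k+1)^{\alpha-1}(k+b+2)^b/b!\big)$. Using $y^b/b!\le r^{-b}e^{ry}$ with $y=(k+b+2)/n$ and $r$ a large constant, we see that the summand is
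\begin{equation}\label{eq:dom}
O\big(2^{-b}\,(k+1)^{\alpha-1}\,e^{O(k/n)}\,g_J(\ell_J^0+2k)\big).
\end{equation}
In particular, $Y_J=O(n)$ for every value of $\ell_J^0$. By \eqref{eq:sizes}, only $o(n/\ln n)$ types have $\ell_J^0>n/\ln n$, so these types affect the product by a factor $e^{o(n)}$.

For the other types, the sum over $k$ is concentrated on $k\sim\mu_J/2$, and $\sum_kg_J(\ell_J^0+2k)\sim\sqrt{\pi\mu_J}$. Moreover $(8|J|/q)(\mu_J/2)\to(|J|\beta)^2$ and $n^{\alpha-|J|/2}\to1$. By \eqref{eq:dom} and dominated convergence, the right-hand side of \eqref{eq:Y} is asymptotic to
\begin{equation}\label{eq:limit}
\sqrt{\pi\mu_J}\,\Big(\frac{\mu_J}2\Big)^{|J|/2-1}\sum_\Delta\frac1{\nu_{|J|}(\Delta)}\sum_{b\ge0}\frac{(|J|\beta)^{2b}}{b!\,\Gamma(b+|J|/2)}\,\PP(S_b=\Delta).
\end{equation}

If $|J|=1$, then $b!\,\Gamma(b+\frac12)=\sqrt\pi\,(2b)!/4^b$. So the inner sum is
\[
\frac{\cosh2\beta+(-1)^\Delta}{2\sqrt\pi}=\frac{e^{2\beta}\,\nu_1(\Delta)^2}{\sqrt\pi}.
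\]
If $|J|=2$, then $\PP(S_b=\Delta)=4^{-b}\binom{2b}{b+\Delta}$. By Vandermonde's identity, the inner sum is
\[
\sum_b\frac{\beta^{2b}}{b!^2}\binom{2b}{b+\Delta}=\Big(\sum_{i\ge0}\frac{\beta^{2i+|\Delta|}}{i!\,(i+|\Delta|)!}\Big)^2=e^{4\beta}\,\nu_2(\Delta)^2.
\]
In both cases \eqref{eq:limit} is $(1+o(1))\gamma_Je^{2\beta|J|}$, and so
\[
Y_J\le(1+o(1))\,\gamma_J\,e^{|J|(2\beta-H/2)}.
\]
Finally, $\sum_{J\notin\cU}|J|=q-O(\delta q)$, $2\beta q=8n+o(n)$ and $\gamma_J\ge1$. Inserting these estimates in \eqref{eq:egf} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:far}]
Combine Lemmas \ref{lem:switch} and \ref{lem:eval}, and sum over $a\le4n-u$. A family $\cS$ can be given jigs in at most $q^{c(\cS)+u(\cS)}$ ways. So the left-hand side of \eqref{eq:goal} is at most
\[
q^{4n}\,e^{-qH/2+o(n)}\prod_{J\in\cJ}\gamma_J\cdot\sum_\cS p(\cS)\,q^{(1+20\delta)c(\cS)}\,(2e^2\ln^3n)^{u(\cS)}.
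\]
By \eqref{eq:sizes}, the sum is over families of short components with $v(\cS)\le v_0$. Proposition \ref{prop:short} bounds it by $e^{qH/2+o(n)}$, which gives \eqref{eq:goal}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:norot}]
By the result of \cite{BBN} quoted in the introduction, we may assume that $q=O(n)$. We repeat the three cases for assemblies in which no piece is rotated. In Case 1, the exchange that produces a reduced assembly rotates no piece, and $E=0$ now holds only for the planted assembly. The bound on reduced solutions applies as it stands, since it needs only $q=\Theta(n)$. In Case 2, the isolated pieces can be placed in $\kappa!$ ways rather than $4^\kappa\kappa!$. With this change \eqref{eq:kappa} holds whenever $q^2\ge N/e$, and the rest of the argument is the same. In Case 3, the factor $4^N$ disappears from \eqref{eq:crude}, so that estimate holds for $q\ge n/\sqrt e+n^{1-\eta}$.
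\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG} Arratia, R., Goldstein, L., and Gordon, L., \textit{Two moments suffice for Poisson approximations: the Chen--Stein method}, Ann. Probab. 17 (1989), 9--25.

\bibitem{BBN} Balister, P., Bollob\'as, B., and Narayanan, B., \textit{Reconstructing random jigsaws}, in: Multiplex and Multilevel Networks, Oxford University Press (2018), 31--50. arXiv:1707.04730.

\bibitem{BFM} Bordenave, C., Feige, U., and Mossel, E., \textit{Shotgun assembly of random jigsaw puzzles}, Random Structures Algorithms 56 (2020), 998--1015.

\bibitem{GGJ} Gaudio, J., Guan, C.K., and Jin, A., \textit{Shotgun assembly of the non-uniform labeled lattice model} (2026), arXiv:2611.05532.

\bibitem{KN} Kuipers, L. and Niederreiter, H., \textit{Uniform Distribution of Sequences}, Wiley (1974).

\bibitem{M} Martinsson, A., \textit{A linear threshold for uniqueness of solutions to random jigsaw puzzles}, Combin. Probab. Comput. 28 (2019), 287--302. arXiv:1701.04813.

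\bibitem{MW} McKay, B.D. and Wormald, N.C., \textit{Uniform generation of random regular graphs of moderate degree}, J. Algorithms 11 (1990), 52--67.

\bibitem{MR} Mossel, E. and Ross, N., \textit{Shotgun assembly of labeled graphs} (2015), arXiv:1504.07682.

\bibitem{NPS} Nenadov, R., Pfister, P., and Steger, A., \textit{Unique reconstruction threshold for random jigsaw puzzles}, Chicago J. Theoret. Comput. Sci. (2017), Article 2.

\bibitem{R} Radhakrishnan, J., \textit{An entropy proof of Bregman's theorem}, J. Combin. Theory Ser. A 77 (1997), 161--164.

\end{thebibliography}
\end{document}
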